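\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the Tight Quantitative Arrow Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arrow's theorem describes the voting rules that satisfy Independence of
Irrelevant Alternatives (IIA) and Unanimity and never produce a cycle.
Following work of Kalai and Mossel, Keller proved a quantitative version
with the optimal exponent: an IIA rule on $k$ alternatives that produces a
cycle with probability at most $C(\epsilon/k^2)^3$ is $\epsilon$-close to an
IIA rule that never does. His proof builds on Mossel's theorem, and hence on
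the non-linear invariance principle, and its constant $C$ is extremely
small.

We give a short direct proof, with $C=10^{-6}$. The only results it quotes
are the forward and reverse hypercontractive inequalities on the discrete
cube. The main step is a version of Barber\`a's pivotal voter argument in
which the two voters are replaced by two complementary coalitions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that each of $n$ voters ranks $k\ge 3$ alternatives, without ties.
The list of the $n$ rankings is a \emph{profile}. A \emph{generalized social
welfare function} (GSWF) $F$ receives a profile and chooses, in each pair of
alternatives, the one that society prefers. It satisfies \emph{Independence
of Irrelevant Alternatives} (IIA) if the choice between $a$ and $b$ is given
by a \emph{choice function} $F_{ab}:\{0,1\}^n\to\{0,1\}$ of the voters'
preferences between $a$ and $b$. Here $1$ means that $a$ is preferred. The
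outcome is \emph{transitive} if these pairwise choices form a ranking.

\begin{theorem}[Arrow~\cite{Arrow}]
If a GSWF satisfies IIA, respects every unanimous preference, and always has
a transitive outcome, then it copies the ranking of one fixed voter.
\end{theorem}

Let $P(F)$ be the probability of a non-transitive outcome on a uniformly
random profile. A quantitative Arrow theorem describes the rules for which
$P(F)$ is small, with bounds that do not depend on $n$. The first one is due
to Kalai~\cite{Kalai}, who treated three alternatives and balanced choice
functions by Fourier analysis. Mossel~\cite{Mossel} removed both
restrictions. For three alternatives, he showed that
$P(F)\le\exp(-C/\epsilon^{21})$ forces $F$ to be $\epsilon$-close to an
always transitive rule. His proof distinguishes cases according to the
influential voters. When there are none, it passes to Gaussian space by the
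invariance principle of~\cite{MOO}.

Keller~\cite{Keller} improved the bound to $C\epsilon^3$, which is optimal
up to logarithmic factors. He used Mossel's theorem to get within distance
$2^{-500003}$ of an always transitive rule, and treated the remaining range
by a case analysis of hypercontractive estimates. He asked for a direct
proof that avoids the invariance principle and has a reasonable constant.
Later work extended the scope of the theorem. Mossel, Oleszkiewicz and
Sen~\cite{MOS} allowed general distributions of the rankings, again using
invariance. Alekseev and Filmus~\cite{AF} replaced transitivity by an
arbitrary Boolean predicate, obtaining tower-type bounds from a regularity
lemma and the ``It Ain't Over Till It's Over'' theorem of~\cite{MOO}. We
know of no earlier proof of the cubic bound other than Keller's.

\bigskip

This paper gives a direct proof of the kind that Keller asked for. We keep
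his two notions of distance.

\begin{definition}
For a GSWF $F$ satisfying IIA, let $D_1(F)$ be the minimum of $\Pr[F\ne G]$
over all GSWFs $G$ that satisfy IIA and have $P(G)=0$.
\end{definition}

The following is the main theorem of~\cite{Keller}, with an explicit
constant.

\begin{theorem}\label{thm:main}
Let $F$ be a GSWF on $k$ alternatives satisfying IIA, and let $\epsilon>0$.
If
\[
P(F)\le 10^{-6}\,(\epsilon/k^2)^3,
\]
then $D_1(F)\le\epsilon$.
\end{theorem}

The second distance only requires one choice function to be nearly trivial.
As in~\cite{Keller,Mossel}, both $x\mapsto x_t$ and $x\mapsto 1-x_t$ count
as \emph{dictatorships}.

\begin{definition}
Let $\mathcal G$ consist of the two constant functions and the dictatorships
on $\{0,1\}^n$. Let $D_2(F)$ be the minimum of $\Pr[F_{ab}\ne u]$ over all
pairs $a\ne b$ and all $u\in\mathcal G$.
\end{definition}

For completeness, we also deduce Keller's companion result on this distance.
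Put $R(0)=0$, and for $0<\epsilon<1$ put
\[
R(\epsilon)
=\epsilon^{\frac{9(\sqrt{\log_2(1/\epsilon)}+1/3)^2}{8\log_2(1/\epsilon)}}
=2^{-\frac98\left(\sqrt{\log_2(1/\epsilon)}+\frac13\right)^2}.
\]

\begin{theorem}\label{thm:second}
There is an absolute constant $C>0$ with the following property. If
$0<\epsilon<1$, and $F$ is a GSWF on $k\ge3$ alternatives satisfying IIA and
$P(F)\le C\cdot R(\epsilon)$, then $D_2(F)\le\epsilon$.
\end{theorem}

The proof of Theorem~\ref{thm:main} measures the power of a coalition over a
choice function by resampling the vote of each member with a small
probability $\eta$. It has three steps.
\begin{enumerate}
\item Suppose that a coalition has power more than $\theta$ over $F_{12}$,
and its complement has power more than $\theta$ over $F_{23}$. A coupling of
two profiles shows that $P(F)\ge\theta^{3+O(\eta)}$. We take $\eta$ of order
$1/\log(1/\theta)$, so that the error in the exponent costs only a constant
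factor.

\item We add voters to a coalition one at a time, and stop at the first
voter $t$ with whom it becomes powerful over some choice function. If $P(F)$
is small, then neither the earlier nor the later voters have power over the
other two choice functions. These are therefore close to functions of voter
$t$ alone, and the case $k=3$ follows.

\item For general $k$, we round each choice function separately.
\end{enumerate}

Several of the ideas come from earlier work. Barber\`a~\cite{Barbera} showed
that two different voters who are pivotal for two different choice functions
can create a cycle. Mossel~\cite[Sections~3--4]{Mossel} quantified this by
reverse hypercontractivity, and deduced a bound of order $\epsilon^3n^{-3}$.
Our proof is modeled on that argument, including its concluding case
distinction, and Step~3 is a form of his reduction to three alternatives.
Sampling a profile in two stages, so that some of its bits are left free, is
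a device used in~\cite{AF}. What we add is the inequality for complementary
coalitions and the stopping argument, which together remove the dependence
on $n$. The deduction of Theorem~\ref{thm:second} is a condensed form of
Keller's method of comparing forward and reverse hypercontractive bounds.

\medskip

Section~\ref{sec:prelim} collects the tools, Section~\ref{sec:lemma} proves
the inequality for coalitions, and Section~\ref{sec:proofs} proves the two
theorems. Section~\ref{sec:tight} recalls why the exponent $3$ is optimal,
and Section~\ref{sec:questions} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

The cube $\{0,1\}^n$ carries the uniform measure, and
$\|\phi\|_p=(\E[\phi^p])^{1/p}$ for $\phi\ge0$ and $p>0$. Two functions are
\emph{$\delta$-close} if they differ with probability at most $\delta$. We
write $[t]=\{1,\dots,t\}$ and $L^c=[n]\setminus L$.

\subsection{Hypercontractive Inequalities}

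Two uniformly distributed strings $x,y\in\{0,1\}^n$ are
\emph{$\rho$-correlated} if the pairs $(x_i,y_i)$ are independent and
$\Pr[x_i=y_i]=(1+\rho)/2$ for all $i$. We quote two classical inequalities
in their two-function forms; see \cite[Chapters~9--10]{ODonnell} and
\cite[Section~3]{MORSS}. In both, $x,y$ are $\rho$-correlated and
$\phi,\psi:\{0,1\}^n\to[0,\infty)$. The sign of $\rho$ is immaterial, since
complementing $y$ reverses it.

\begin{theorem}[Bonami~\cite{Bonami}, Beckner~\cite{Beckner}]\label{thm:HC}
If $p,q\ge1$ and $(p-1)(q-1)\ge\rho^2$, then
$\E[\phi(x)\psi(y)]\le\|\phi\|_p\|\psi\|_q$.
\end{theorem}

\begin{theorem}[Borell~\cite{Borell}]\label{thm:RHC}
If $0<p,q<1$ and $(1-p)(1-q)\ge\rho^2$, then
$\E[\phi(x)\psi(y)]\ge\|\phi\|_p\|\psi\|_q$.
\end{theorem}

Suppose that $0<|\rho|<1$ and that $\phi,\psi$ take values in $[0,1]$.
Taking $p=q=1-|\rho|$ in Theorem~\ref{thm:RHC}, and using $\phi^p\ge\phi$
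and $\psi^q\ge\psi$, we get
\begin{equation}\label{eq:RHC}
\E[\phi(x)\psi(y)]\ge\big(\E[\phi]\,\E[\psi]\big)^{1/(1-|\rho|)}.
\end{equation}

\subsection{Sensitivity to a Coalition}

\begin{definition}
Fix a noise rate $0<\eta<1$, and let $L\subseteq[n]$. Choose
$x\in\{0,1\}^n$ uniformly. Obtain $x'$ from $x$ by replacing each coordinate
in $L$, independently with probability $\eta$, by a fresh uniform bit. The
\emph{sensitivity} of $u:\{0,1\}^n\to\{0,1\}$ to $L$ is
\[
N_L(u)=\Pr[u(x)=1,\ u(x')=0]=\tfrac12\Pr[u(x)\ne u(x')].
\]
\end{definition}

The two expressions agree because $(x,x')$ and $(x',x)$ have the same law.
If $L$ and $M$ are disjoint, we may apply the noise first on $L$ and then on
$M$, so the union bound gives
\begin{equation}\label{eq:subadd}
N_{L\cup M}(u)\le N_L(u)+N_M(u).
\end{equation}

\begin{notation}\label{not:eta}
Given a threshold $0<\theta\le1/256$, we use the noise rate
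$\eta=1/\log_4(1/\theta)$. Since $4^m\ge64m$ for real $m\ge4$, we have
\begin{equation}\label{eq:eta}
\theta^\eta=1/4,\qquad 64\theta\le\eta\le1/4.
\end{equation}
\end{notation}

The next proposition is the familiar expansion of small sets under noise,
which goes back to~\cite{KKL}, applied with one coordinate fixed.

\begin{proposition}\label{prop:one}
Let $\theta,\eta$ be as in Notation~\ref{not:eta}, and let $t\in[n]$. If
$N_{\{t\}^c}(u)\le2\theta$, then $u$ is $8\theta$-close to a Boolean
function of the $t$-th coordinate.
\end{proposition}

\begin{proof}
For $b\in\{0,1\}$, consider the restriction of $u$ to $x_t=b$. Let $s_b$ be
its sensitivity to the set of all remaining coordinates. Then
$(s_0+s_1)/2=N_{\{t\}^c}(u)\le2\theta$, so $s_b\le4\theta$. Let $A_b$ be the
set on which the restriction differs from a nearest constant, and let
$a_b\le1/2$ be its measure. Theorem~\ref{thm:HC}, with $\rho=1-\eta$ and
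$p=q=2-\eta$, gives
\[
s_b=a_b-\Pr[x\in A_b,\ x'\in A_b]\ge a_b-a_b^{2/(2-\eta)}\ge w(a_b),
\]
where $w(a)=a(1-a^{\eta/2})$.

For $0<a\le16\theta$ we have $a^{\eta/2}\le16^{1/8}/2<3/4$
by~\eqref{eq:eta}, and so $w(a)>a/4$. In particular, $w(16\theta)>4\theta$.
Also $w(1/2)\ge\eta/8>4\theta$, because $2^{-s}\le1-s/2$ on $[0,1]$. Since
$w$ is concave, it exceeds $4\theta$ on all of $[16\theta,1/2]$. Hence
$a_b<16\theta$, and therefore $a_b\le4s_b$. Replacing each restriction by
its nearest constant changes $u$ with probability $(a_0+a_1)/2\le8\theta$.
\end{proof}

\section{Proof of the Main Lemma}\label{sec:lemma}

In this section there are three alternatives, and we use the standard
encoding.

\begin{notation}\label{not:three}
Write $f=F_{12}$, $g=F_{23}$ and $h=F_{31}$, and denote their inputs by
$x,y,z$. In a uniformly random profile, the triples $(x_i,y_i,z_i)$ are
independent, and each has the uniform law $\mu$ on
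$\{0,1\}^3\setminus\{000,111\}$. Moreover,
\[
P(F)=\Pr[f(x)=g(y)=h(z)].
\]
\end{notation}

This description is symmetric in $f,g,h$, and any two of $x,y,z$ are
$(-1/3)$-correlated.

\begin{lemma}\label{lem:main}
For every noise rate $0<\eta<2/3$ and every $L\subseteq[n]$,
\[
P(F)\ge\big(N_L(f)\,N_{L^c}(g)\big)^{\kappa},
\qquad\text{where }\ \kappa=\frac{3-3\eta}{2-3\eta}.
\]
\end{lemma}

\begin{proof}
A voter with $y_i\ne z_i$ can change $x_i$ and still have a ranking.
Similarly, a voter with $x_i\ne z_i$ can change $y_i$. We use the first
freedom in $L$ and the second in $L^c$ to construct two random profiles that
share the same $z$.

\medskip\noindent\textbf{The coupling.}
Let $\nu$ be the uniform law on the four triples whose last two bits differ.
Since $\eta/4<1/6$, we can write
\[
\mu=\eta\nu+(1-\eta)\lambda
\]
for a probability measure $\lambda$. Each of the first two bits is uniform
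under both $\mu$ and $\nu$, and their correlation is $-1/3$ under $\mu$ and
$0$ under $\nu$. Thus, under $\lambda$, each is uniform and their
correlation is
\[
\rho=-\frac1{3(1-\eta)}.
\]
Note that $1/(1-|\rho|)=\kappa$.

Put each voter in a set $S$ independently with probability $\eta$. Given
$S$, treat the voters independently, as follows.
\begin{itemize}
\item If $i\in S\cap L$, choose independent uniform bits $x_i,x_i',y_i$. Set
$y_i'=y_i$ and $z_i=1-y_i$.
\item If $i\in S\cap L^c$, choose independent uniform bits $y_i,y_i',x_i$.
Set $x_i'=x_i$ and $z_i=1-x_i$.
\item If $i\notin S$, draw $(x_i,y_i,z_i)$ from $\lambda$ when $i\in L$, and
draw $(y_i,x_i,z_i)$ from $\lambda$ when $i\in L^c$. Set $x_i'=x_i$ and
$y_i'=y_i$.
\end{itemize}
By the decomposition of $\mu$ and its symmetry, each of $(x,y,z)$ and
$(x',y',z)$ is a uniformly random profile.

\medskip\noindent\textbf{If both functions change, there is a cycle.}
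Consider the events
\[
A=\{f(x)=1,\ f(x')=0\},\qquad B=\{g(y)=1,\ g(y')=0\}.
\]
Suppose that both occur. If $h(z)=1$, the first profile has outcome $111$.
If $h(z)=0$, the second has outcome $000$. Therefore
\begin{equation}\label{eq:cycle}
\begin{split}
\Pr[A\cap B]&\le\Pr[f(x)=g(y)=h(z)=1]+\Pr[f(x')=g(y')=h(z)=0]\\
&=P(F).
\end{split}
\end{equation}

\medskip\noindent\textbf{The probability that both change.}
Condition on $S$. The three pairs
\[
(x_S,x'_S),\qquad (y_S,y'_S),\qquad (x_{S^c},y_{S^c})
\]
are now independent, and the strings in the last pair are $\rho$-correlated.
Put $\phi(x_{S^c})=\Pr[A\mid S,x_{S^c}]$ and
$\psi(y_{S^c})=\Pr[B\mid S,y_{S^c}]$. By~\eqref{eq:RHC},
\[
\Pr[A\cap B\mid S]=\E[\phi(x_{S^c})\psi(y_{S^c})\mid S]
\ge\big(\Pr[A\mid S]\,\Pr[B\mid S]\big)^\kappa.
\]
Given $S$, the string $x$ is uniform, and $x'$ is obtained from it by
resampling the coordinates in $S\cap L$. So $\Pr[A\mid S]$ depends only on
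$S\cap L$, and its mean is $N_L(f)$. Likewise, $\Pr[B\mid S]$ depends only
on $S\cap L^c$, and its mean is $N_{L^c}(g)$. These two random variables are
independent. Since $\kappa\ge1$, Jensen's inequality gives
\[
\Pr[A\cap B]\ge\big(N_L(f)\,N_{L^c}(g)\big)^\kappa,
\]
and the lemma follows from~\eqref{eq:cycle}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:second}}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with three alternatives, using Notation~\ref{not:three}.

\begin{theorem}\label{thm:three}
Let $0<\theta\le1/256$, and suppose that $P(F)\le\theta^3/32$. Then one of
the following holds:
\begin{enumerate}
\item[(i)] One of $f,g,h$ is $17\theta$-close to the constant $0$, and
another is $17\theta$-close to the constant $1$.
\item[(ii)] All of $f,g,h$ are $8\theta$-close to the same dictatorship.
\end{enumerate}
\end{theorem}

\begin{proof}
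Take $\eta$ as in Notation~\ref{not:eta}. Then
$2\kappa=3+\frac{3\eta}{2-3\eta}\le3+\frac52\eta$, and so
$\theta^{2\kappa}\ge4^{-5/2}\theta^3=\theta^3/32\ge P(F)$. By
Lemma~\ref{lem:main} and symmetry, if $u,v$ are the choice functions of two
different pairs, then for every $L\subseteq[n]$,
\begin{equation}\label{eq:exclusion}
N_L(u)>\theta\quad\Longrightarrow\quad N_{L^c}(v)\le\theta.
\end{equation}

Let $t$ be the least index such that one of the three functions has
sensitivity more than $\theta$ to $[t]$. By symmetry, we may assume that $f$
is such a function. If there is no such index, put $t=n$. For
$v\in\{g,h\}$, we have $N_{[t-1]}(v)\le\theta$ by the choice of $t$. We also
have $N_{[t]^c}(v)\le\theta$, by~\eqref{eq:exclusion} or because $[t]^c$ is
empty. By~\eqref{eq:subadd} and Proposition~\ref{prop:one}, the functions
$g$ and $h$ are $8\theta$-close to functions $\tilde g$ and $\tilde h$ of
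the $t$-th coordinate.

\medskip\noindent\textbf{Case A: both $\tilde g$ and $\tilde h$ are
constant.} If the constants differ, (i) holds. If both equal $c$, then
$\Pr[f=c]\le P(F)+16\theta\le17\theta$, and again (i) holds.

\medskip\noindent\textbf{Case B: one of them, say $\tilde g$, is a
dictatorship.} Flipping the $t$-th coordinate then changes $g$ with
probability at least $1-16\theta$. The noise flips this coordinate with
probability $\eta/2$, so by~\eqref{eq:eta},
\[
N_{\{t\}}(g)\ge\tfrac{\eta}{4}(1-16\theta)>\theta.
\]
By~\eqref{eq:exclusion} and Proposition~\ref{prop:one}, the function $f$ is
also $8\theta$-close to a function $\tilde f$ of the $t$-th coordinate. The
rule $(\tilde f,\tilde g,\tilde h)$ produces a cycle with probability at
most $P(F)+24\theta<1/6$. It depends on a single voter, who has six equally
likely rankings, so it never produces a cycle.

When $z_t=1-x_t$, the bit $y_t$ is free, and $\tilde g(y_t)$ can take either
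value. Hence $\tilde f(b)\ne\tilde h(1-b)$ for both $b\in\{0,1\}$. If
$\tilde f$ is constant, then $\tilde h$ is the opposite constant, and (i)
holds. Otherwise $\tilde h=\tilde f$. The same argument with $\tilde f$ and
$\tilde g$ exchanged then gives $\tilde h=\tilde g$, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon\le1$ and $k\ge3$. Put $\theta=\epsilon/(30k^2)$.
Then $\theta\le1/270$, and $P(F)\le\theta^3/32$ because $32\cdot30^3<10^6$.

Define a GSWF $G$ satisfying IIA as follows. If $F_{ab}$ is $17\theta$-close
to a member of $\mathcal G$, let $G_{ab}$ be that member. Otherwise, let
$G_{ab}=F_{ab}$. The member is unique, since $17\theta<1/4$ and distinct
members of $\mathcal G$ differ with probability at least $1/2$. The
definition does not depend on the order of $a$ and $b$, since reversing the
order preserves both $\mathcal G$ and distances.

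Theorem~\ref{thm:three} applies to the restriction of $F$ to any three
alternatives $a,b,c$. It shows that either two of $G_{ab},G_{bc},G_{ca}$ are
opposite constants, or all three are the same dictatorship. In both cases,
$G$ never has a cycle on $a,b,c$. A tournament with no cyclic triangle is
transitive, so $P(G)=0$. Finally,
\[
D_1(F)\le\Pr[F\ne G]\le\binom k2\cdot17\theta\le\epsilon. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}

We first record the estimates that we need. Let $A,B$ be events of
probabilities $a,b$, determined respectively by two different strings among
$x,y,z$. Theorem~\ref{thm:HC}, with $(p,q)=(4/3,4/3)$ and $(10/9,2)$,
and~\eqref{eq:RHC} give
\begin{equation}\label{eq:twosided}
(ab)^{3/2}\le\Pr[A\cap B]\le\min\big((ab)^{3/4},\ a^{0.9}b^{0.5}\big).
\end{equation}
If $a=2^{-s^2}$ with $s>0$, and $b\ge1/2$, then Theorem~\ref{thm:RHC} with
$p=8s/(9s+3)$ and $q=8/(3s+9)$ gives
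\begin{equation}\label{eq:half}
\Pr[A\cap B]\ge2^{-s^2/p-1/q}=R(a)/2.
\end{equation}
The function $R$ is strictly increasing, and $R(a)\le a$. Also,
\begin{equation}\label{eq:small}
a^{1.15}\le R(a)/4\qquad\text{for }a\le2^{-1600},
\end{equation}
because $1.15s^2\ge\frac98(s+\frac13)^2+2$ for $s\ge40$.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Put $\theta=2^{-1605}$ and $C=\theta^3/32$. It is enough to show that
$P(F)\ge C\cdot R(D_2(F))$. Restricting to three alternatives cannot
increase $P$ or decrease $D_2$, so assume that $k=3$. We may also assume
that $D_2(F)>0$ and $P(F)\le C$. Then Theorem~\ref{thm:three} applies.

\medskip\noindent\textbf{Case (i).}
Choose a most likely value for each of $f,g,h$. Exactly one of the three
values differs from the other two, and it belongs to a function that is
$17\theta$-close to a constant. By permuting the functions, and
complementing all three if necessary, we may assume that the events
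\[
A=\{f(x)=0\},\qquad B=\{g(y)=1\},\qquad E=\{h(z)=1\}
\]
have probabilities $a,b,c$ with $D_2(F)\le a\le2^{-1600}$ and
$b\le c\le1/2$. A cycle occurs exactly on the disjoint events
$A\setminus(B\cup E)$ and $(B\cap E)\setminus A$. This gives the identity
\[
P(F)=\Pr[A\setminus E]+\Pr[B\cap E]-\Pr[A\cap B],
\]
which appears in Fourier form in~\cite{Keller}. By~\eqref{eq:half}, the
first term is at least $R(a)/2$. We now apply~\eqref{eq:twosided}.
\begin{itemize}
\item If $c\le a^{1/4}$, then both $\Pr[A\cap E]$ and $\Pr[A\cap B]$ are at
most $a^{1.025}\le a/3$. Hence $P(F)\ge a/3$.
\item If $b\le a^{1/2}$, then $\Pr[A\cap B]\le a^{1.15}\le R(a)/4$
by~\eqref{eq:small}.
\item Otherwise,
$\Pr[B\cap E]\ge(bc)^{3/2}\ge a^{7/8}b^{1/2}\ge\Pr[A\cap B]$.
\end{itemize}
In each case, $P(F)\ge R(a)/4\ge R(D_2(F))/4$.

\medskip\noindent\textbf{Case (ii).}
Let $t$ be the dictator, and say that a choice function \emph{errs} when it
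differs from the common dictatorship. Assume that $f$ has the largest error
probability, $d$. Then $D_2(F)\le d\le8\theta$. Given $x$, the event
$y_t=z_t=1-x_t$ has probability $1/3$. If it occurs and $f$ is the only
function that errs, the outcome is a cycle. By~\eqref{eq:twosided},
\[
P(F)\ge d/3-2d^{3/2}\ge d/6\ge R(D_2(F))/6. \qedhere
\]
\end{proof}

\section{Tightness of the Exponent}\label{sec:tight}

We recall Keller's example~\cite{Keller}, which shows that the exponent $3$
in Theorem~\ref{thm:main} cannot be lowered. Fix a large $s$. Let $f=0$, and
let $g$ and $h$ vanish exactly on the strings with at least
$(n+s\sqrt n)/2$ ones. Write $\epsilon=\Pr[g=0]$, and take $n$ large enough
that $0<\epsilon\le1/4$. Both $g$ and $h$ are then at distance $\epsilon$
from $\mathcal G$. Letting $\theta\to0$ in Theorem~\ref{thm:three} shows
that an always transitive rule has at least two choice functions in
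$\mathcal G$. Hence $D_1(F)\ge\epsilon$.

Let $Y,Z$ be jointly normal, each standard, with correlation $-1/3$. As
$n\to\infty$, the central limit theorem gives
$\epsilon\to\Pr[Y\ge s]=\Theta(e^{-s^2/2}/s)$ and
\[
P(F)\to\Pr[Y\ge s,\ Z\ge s]\le\Pr[Y+Z\ge2s]\le e^{-3s^2/2}.
\]
Thus $P(F)=O(\epsilon^3\log^{3/2}(1/\epsilon))$ for large $n$.

\section{Questions for Further Research}\label{sec:questions}

\begin{itemize}
\item The factor $k^2$ in Theorem~\ref{thm:main} comes from treating each
triple separately and then summing over the pairs. What is the correct
dependence on $k$? This question was already raised in~\cite{Mossel}.

\item Our constant in Theorem~\ref{thm:second} is still very small, because
its proof compares nearly equal powers of $a$. Is there a coupling proof of
that theorem with a moderate constant?

\item Lemma~\ref{lem:main} rests on the fact that certain rankings leave one
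bit free. Predicates in which every coordinate can be left free in this way
are studied in~\cite{AF}. For which of them does an argument with coalitions
give polynomial bounds?
\end{itemize}

\end{document}
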